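\documentclass{article}
\usepackage{amssymb, amsmath, amsfonts, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\Ts}{T_{\mathrm{s}}}
\newcommand{\Tfail}{T_{\mathrm{failed}}}
\newcommand{\Twild}{T_{\mathrm{wild}}}
\newcommand{\Tmut}{T_{\mathrm{mutant}}}
\newcommand{\pf}{p_{\mathrm{failed}}}

\begin{document}

\title{A Pathwise Analysis of a Stochastic Predator-Prey Model of HIV Escape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An HIV mutant that escapes CD8 attack may fail at once, replace the wild type, rise and then be lost, or coexist with the wild type. Leviyang modeled this competition by stochastic differential equations with two fast prey and one slow predator. The main theorem of that work expresses the limiting probabilities of the four outcomes through Feller diffusions. We give a short proof. We write each prey population exactly as a growth factor times a time-changed Feller diffusion. With the two Feller paths fixed, the first oscillation is a calculus problem, and one Lyapunov estimate handles all later oscillations.

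Three constants in the arXiv statement of the theorem are incorrect. We prove the theorem with the correct constants, under the same hypotheses and for the same events. The proof also covers the other logarithmic scalings of the predator's response rate.
\end{abstract}

\section{Introduction} \label{S:intro}

CD8 cells recognize an HIV infected cell by the viral peptides on its surface, and a mutation in such a peptide can hide the cell from them. Escape usually costs the virus some fitness. The mutant is therefore favored only while CD8 cells are abundant, and CD8 cells stay abundant only while the wild type stimulates them. If the CD8 response is slow, this feedback produces oscillations in which the two viral types take turns passing through deep bottlenecks.

Leviyang \cite{L} studied these oscillations in a system of stochastic differential equations (SDE) with population size $V$ and CD8 response rate $\eps$ of order $1/\log V$. The main result, Theorem 2 of \cite{L}, concerns a critical scaling in which each type has a nontrivial chance of dying in its first bottleneck. Its proof expands the deterministic system through four stages, compares the SDE with the deterministic system stage by stage, and repeats the comparison over order $1/\eps$ cycles. We know of no other proof.

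In this paper we work with the solution of the SDE directly. All of its noise is carried by two independent Feller diffusions, each run on its own clock, and a type dies when its clock reaches the absorption time of its diffusion. We find the limits of the clocks path by path. A single algebraic identity carries the calculation through the fast exchanges between the types. Volterra's Lyapunov function then shows that nothing is lost after the first cycle and that the system settles in the allotted time.

The calculation also shows that the theorem cannot hold exactly as printed in the arXiv version of \cite{L}. Its form is right, but its constants $\pf$, $\Twild$ and $\Tmut$ must be changed. We state the corrected theorem in section \ref{S:results} and explain the differences in section \ref{S:discussion}. All our references to \cite{L} are to the arXiv version; we have not compared the journal text.

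Several of our ingredients have earlier sources. From \cite{L} we keep the division into stages, the approximate linear relation between the two prey, and the Gaussian integral at a bottleneck. Discounting and time change appear there as well, applied locally to comparison diffusions. Papageorgiou \cite{P} describes extinction in an epidemic model through a Feller diffusion with a random clock, and Baker et al.\ \cite{BCHK} study the random factor left by an initial branching phase. Extinction in the trough after an epidemic has been approximated by matched asymptotics \cite{vH, PBDE}. Our relations between the predator levels at the two ends of a bottleneck are entry-exit relations, see \cite{HR}. Volterra's function is classical \cite{Goh}, and adding a cross term to obtain a decay rate is the usual device for damped oscillators and in hypocoercivity \cite{Vi}. The proofs below use only textbook results.

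\section{The Model} \label{S:model}

\subsection{The SDE}

Let $x,y,p$ be the rescaled numbers of wild type, mutant and CD8 cells, called $v,v^*,p$ in \cite{L}. Put $n=x+y$. Throughout, $u=(x,y,p)$ is a continuous nonnegative solution of
\begin{equation} \label{E:SDE}
\begin{aligned}
dx &= x(1-n-p)\,dt+\sqrt{x(k+n+p)/V}\,dB_1, & x(0)&=x_0=\tfrac{\alpha}{1+\alpha},\\
dy &= y(f-n)\,dt+\sqrt{y(k^*+n)/V}\,dB_2, & y(0)&=1/V,\\
dp &= \eps p(x-\alpha p)\,dt, & p(0)&=p_0=\tfrac{1}{1+\alpha}.
\end{aligned}
\end{equation}
Here $B_1,B_2$ are independent Brownian motions, $\alpha,k,k^*>0$, and $x_0<f<1$. Set
\[
c=1-f\in(0,p_0),\qquad x_C=\alpha c,\qquad y_C=f-\alpha c=1-c/p_0 .
\]
The steady states with only the wild type, only the mutant, and both types are
\[
u_W=(x_0,0,p_0),\qquad u_M=(0,f,0),\qquad u_C=(x_C,y_C,c).
\]
We let $V\to\infty$ with $\eps\log V\to\beta\in(0,\infty)$, so that $V^{-a}=o(\eps^b)$ for all $a,b>0$. We observe the system at time $t_f=t_*/\eps^2$, where $t_*>0$ is fixed.

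\subsection{Decomposition of the Dynamics}

Define growth factors and clocks along the solution by
\begin{equation} \label{E:clocks}
\begin{aligned}
X(t)&=x_0\exp\int_0^t(1-n-p)\,ds, &\qquad \tau_1(t)&=\int_0^t\frac{k+n+p}{VX}\,ds,\\
Y(t)&=\frac1V\exp\int_0^t(f-n)\,ds, & \tau_2(t)&=\int_0^t\frac{k^*+n}{VY}\,ds.
\end{aligned}
\end{equation}
The factors $X,Y$ are differentiable, and they remain positive even after a type has died. Let $w$ be the Feller diffusion
\begin{equation} \label{E:Feller}
dw=\sqrt w\,dB,\qquad w[0]=1 .
\end{equation}
It is absorbed at $0$, and $P(w[T]=0)=e^{-2/T}$ \cite{AN}. Hence its absorption time is finite and has no atoms, and its paths are bounded. We set $w[\infty]=0$. Lemma \ref{L:rep} will provide independent copies $w_1,w_2$ of $w$ with
\begin{equation} \label{E:rep}
x=X\,w_1[\tau_1],\qquad y=Y\,w_2[\tau_2]\qquad\text{on }[0,t_f].
\end{equation}

We follow the oscillation through the variables
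\[
m=\frac{x}{1-p}+\frac yf,\qquad z=\log\frac XY .
\]
Lemma \ref{L:line} will show that $m$ stays near $1$. The variable $z$ starts at $\log(x_0V)$ and satisfies $\dot z=c-p$ exactly. Put $\Lambda=2\log(1/\eps)$, and let
\[
\Ts,\ T_I,\ T_{II},\ T_{III},\ T_{IV}
\]
be the successive times at which $z$ hits $\Lambda,-\Lambda,-\Lambda,\Lambda,\Lambda$. These times end the initial stage and Stages I--IV respectively. The types exchange dominance in Stages I and III. Stage II contains the bottleneck of the wild type, and Stage IV that of the mutant.

\section{Results} \label{S:results}

The depths of the bottlenecks are measured by
\begin{equation} \label{E:FG}
F(p)=\int_c^p\frac{q-c}{\alpha q^2}\,dq,\qquad
G(p)=\int_c^p\frac{q-c}{q(1-q/p_0)}\,dq,
\end{equation}
defined on $(0,\infty)$ and $(0,p_0)$ respectively. Each function decreases from $\infty$ to $0$ on the left of $c$, and increases from $0$ to $\infty$ on the right. So we may define $p_1<c<p_2<p_0$ and $\phi,\psi,H$ by
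\begin{equation} \label{E:phipsi}
\phi=F(p_0)=F(p_1),\qquad \psi=G(p_1)=G(p_2),\qquad H=\frac{1-p_1/p_0}{\alpha p_1}.
\end{equation}
These are the constants $\phi_{\lim},\psi_{\lim},H$ of \cite{L}; see the appendix. We also need
\[
J(p)=\int_{p_1}^p\frac{f-\alpha q}{(1-q/p_0)(1-q)}\,dq .
\]

As in \cite{L}, the mutant has \emph{failed} if $\sup_{t\le t_f}y(t)<\eps$. It is \emph{lost} if the system returns to $u_W$ although the mutant did not fail. We write $u\leadsto u_*$ for the event $\|u(t_f)-u_*\|_\infty<\delta$. Here $\delta>0$ is any fixed number small enough to separate the three steady states.

\begin{theorem} \label{T:main}
Suppose that $f$ is such that $\phi=\psi$. Fix $\kappa>0$ and let
\begin{equation} \label{E:scaling}
\eps=\phi\bigg(\frac1{\log V}+\frac{\frac12\log\log V-\log(\kappa\sqrt\phi)}{(\log V)^2}\bigg).
\end{equation}
Let $w,\tilde w$ be independent copies of \eqref{E:Feller}, and define
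\begin{align}
\pf&=\exp\Big[-\frac{2(f-\alpha(1-f))}{(1+\alpha)k^*+\alpha}\Big], \label{E:pf}\\
\Twild&=\sqrt{\frac{2\pi}{\alpha c^2}}\;\frac{k+1}{x_0}\;\kappa,\qquad \eta=w[\Twild], \label{E:Twild}\\
\Tmut&=\sqrt{\frac{2\pi}{c\,y_C}}\;\frac{k^*+f}{f}\;e^{J(c)}\Big(\frac{1-p_1}{x_0\eta}\Big)^{1/H}\kappa
\qquad(\eta>0). \label{E:Tmut}
\end{align}
Set $\rho_W=P(\eta=0)$ and $\rho_M=P(\tilde w[\Tmut]=0\mid\eta>0)$. Then, as $V\to\infty$,
\begin{equation} \label{E:limits}
\begin{aligned}
P(u\leadsto u_W,\ \text{failed mutant})&\to\pf,\\
P(u\leadsto u_M)&\to(1-\pf)\rho_W,\\
P(u\leadsto u_W,\ \text{lost mutant})&\to(1-\pf)(1-\rho_W)\rho_M,\\
P(u\leadsto u_C)&\to(1-\pf)(1-\rho_W)(1-\rho_M).
\end{aligned}
\end{equation}
\end{theorem}

The special choices of $f$ and $\eps$ enter the proof only through two limits, so it is no harder to prove the following.

\begin{theorem} \label{T:general}
Let $x_0<f<1$ and $\eps\log V\to\beta\in(0,\infty)$. Suppose that
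\[
\frac{e^{\phi/\eps}}{V\sqrt\eps}\to\kappa_1\in[0,\infty],\qquad
\frac{e^{\psi/\eps}}{V\sqrt\eps}\to\kappa_2\in[0,\infty].
\]
Then \eqref{E:limits} holds with $\kappa$ replaced by $\kappa_1$ in \eqref{E:Twild} and by $\kappa_2$ in \eqref{E:Tmut}. If $\kappa_1=\infty$, the last two limits are read as zero.
\end{theorem}

For $\eps=\beta/\log V$ we have $\kappa_1=\infty$ if $\phi\ge\beta$ and $\kappa_1=0$ otherwise, and likewise for $\kappa_2$ and $\psi$. This gives Theorem 1 of \cite{L}, with the value \eqref{E:pf} of $\pf$.

\section{Discussion} \label{S:discussion}

Theorem \ref{T:main} makes explicit that $\rho_M$ is conditioned on survival of the wild type. Beyond this, it differs from Theorem 2 of \cite{L} in three constants.

First, \cite{L} gives $\pf=\exp[-4(p_0-c)/(k^*+1)]$, while \eqref{E:pf} equals $\exp[-2(p_0-c)/(k^*+x_0)]$. The latter is the familiar extinction probability of a branching diffusion with growth rate $p_0-c$ and variance $k^*+x_0$. In section 7.1 of \cite{L}, this variance becomes $k^*+1$ at the time change, and an extra factor $\frac12$ appears when the clock is integrated.

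Second, the formula for $\Twild$ in \cite{L} has $x_0$ where \eqref{E:Twild} has $1/x_0$. This comes from the sign of the term $\log x_0$ in equation (5.7) there. The Stage I expansion in section 6.1 of \cite{L} gives the opposite sign, in agreement with \eqref{E:Twild}. Since $\rho_W=e^{-2/\Twild}$ and $x_0<1$, the printed probabilities of a failed mutant and of $u_M$ are never both correct.

Third, the formula for $\Tmut$ in \cite{L} has
\[
\Big(\frac{1+\alpha(1+H)}{(1+\alpha)\alpha(1+H)}\Big)^H\eta^{\alpha/H}
\qquad\text{in place of}\qquad
e^{J(c)}\Big(\frac{1-p_1}{x_0\eta}\Big)^{1/H}.
\]
The negative power of $\eta$ has a simple meaning. A wild type that barely survives takes longer to return. The CD8 population then falls further, and the mutant's bottleneck is deeper. The factor $e^{J(c)}$ records the $O(\eps)$ lag of $x$ behind $1-p$, accumulated over the time of order $1/\eps$ spent in Stage IV.

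The proof is short for three reasons. Because \eqref{E:rep} is exact, we need no companion deterministic system, no comparison diffusions, and no separate window around the bottom of a bottleneck. Because of the identity \eqref{E:key}, we never solve the equations during an exchange of dominance. Because of Lemma \ref{L:lyap}, we never examine a second cycle. We do not treat the genealogical results of \cite{L}.

\section{Proofs of Theorems} \label{S:proofs}

Here we assemble the lemmas of sections \ref{S:path} and \ref{S:stoch}. Section \ref{S:path} computes the limits of the clocks and uses no probability. Section \ref{S:stoch} contains the stochastic calculus and does not depend on section \ref{S:path}.

\begin{proof}[Proof of Theorem \ref{T:general}]
It suffices to prove \eqref{E:limits} along a subsequence of any given sequence $V\to\infty$. Choose the subsequence so that the exceptional probabilities in Lemma \ref{L:line} are summable. By Lemma \ref{L:rep}, the law of the pair $(w_1,w_2)$ in \eqref{E:rep} does not depend on $V$. We may therefore use the same pair for every $V$: sample it first, and then sample each solution from its conditional law given the pair. By the Borel--Cantelli lemma, almost every outcome satisfies the standing assumptions of section \ref{S:path}.

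Set $\Tfail=(k^*+x_0)/(p_0-c)$, so that $\pf=e^{-2/\Tfail}$. Put
\[
\xi=w_2[\Tfail],\qquad \eta=w_1[\Twild],\qquad
\tilde w[s]=w_2[\Tfail+\xi s]/\xi\quad(\xi>0).
\]
Given $\xi>0$, the Markov property and the scaling of \eqref{E:Feller} show that $w_1$ and $\tilde w$ are independent copies of $w$. So the four cases below have, in order, the probabilities on the right of \eqref{E:limits}, and we only need to identify the end state in each. Since absorption times are finite and have no atoms, we may assume in the first three cases that absorption occurs strictly before the time in question.

\medskip\noindent\textbf{Failed mutant: $\xi=0$.}
By Lemma \ref{L:initial}, $y=O(\eps^2)$ up to time $\Ts=O(1/\eps)$, and $\tau_2(\Ts)\to\Tfail$. For large $V$ we thus have $y=0$ from $\Ts$ on, and the mutant has failed. Once $y=0$, \eqref{E:slow} gives
\[
x=1-p+O(\eps),\qquad \frac{d}{dt}\frac1p=\eps\Big(\frac1{p_0}-\frac{1+O(\eps)}{p}\Big).
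\]
Since $p(\Ts)$ is bounded below and $\eps(t_f-\Ts)\to\infty$, we get $u(t_f)\to u_W$.

\medskip
In the remaining cases $\xi>0$. Then $y$ reaches $f+O(\eps)$ by Lemma \ref{L:II}, so the mutant does not fail.

\medskip\noindent\textbf{Lost wild type: $\xi>0$, $\eta=0$.}
By Lemma \ref{L:II}, for large $V$ we have $x=0$ from time $T_{II}=O(1/\eps)$ on. Then $y=f+O(\eps)$ by \eqref{E:slow}, and $1/p$ grows at rate $\alpha\eps$. Hence $u(t_f)\to u_M$.

\medskip\noindent\textbf{Lost mutant: $\xi,\eta>0$, $\tilde w[\Tmut]=0$.}
By Lemma \ref{L:IV}, for large $V$ we have $y=0$ from time $T_{IV}=O(1/\eps)$ on, and $p(T_{IV})\to p_2$. As in the first case, $u(t_f)\to u_W$.

\medskip\noindent\textbf{Coexistence: $\xi,\eta>0$, $\tilde w[\Tmut]>0$.}
This case requires $\kappa_1,\kappa_2<\infty$, and hence $\phi,\psi\le\beta$. Volterra's function is
\begin{equation} \label{E:L}
L=\ell_{x_C}(x)+\ell_{y_C}(y)+\frac1\eps\,\ell_c(p),\qquad \ell_a(s)=s-a-a\log\frac sa\ge0 .
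\end{equation}
At time $T_{IV}$ we have $Y=\eps^2X$. So Lemma \ref{L:IV} and \eqref{E:rep} show that $x$ and $y/\eps^2$ have finite positive limits at that time, and that $\eps L(T_{IV})\to\ell_c(p_2)$. Now
\[
\ell_c'(q)=\alpha q\,F'(q)=(1-q/p_0)\,G'(q).
\]
The weight $\alpha q$ is increasing and equals $x_C$ at $q=c$. The weight $1-q/p_0$ is decreasing and equals $y_C$ at $q=c$. Integrating from $c$ to $p_2$ and from $c$ to $p_1$ gives
\[
\ell_c(p_2)<y_C\,\psi<\ell_c(p_1)<x_C\,\phi .
\]
We can therefore fix $b$ with $\ell_c(p_2)<b<\beta\min(x_C,y_C)$. For all large $V$ we have $T_{IV}\le t_f/2$ and $\eps L(T_{IV})\le b$. Lemma \ref{L:lyap}, with $T=T_{IV}$, shows that $u(t_f)\to u_C$ in probability on the present event.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Under \eqref{E:scaling} we have $\eps\log V\to\phi$ and
\[
\phi/\eps=\log V-\tfrac12\log\log V+\log(\kappa\sqrt\phi)+o(1).
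\]
Thus $e^{\phi/\eps}\sim\kappa V\sqrt\eps$, and Theorem \ref{T:general} applies with $\kappa_1=\kappa_2=\kappa$.
\end{proof}

\section{The Pathwise System} \label{S:path}

In this section $w_1,w_2$ are fixed bounded continuous functions with $w_i[0]=1$. We assume the scaling of Theorem \ref{T:general}, and that \eqref{E:rep} and the bounds of Lemma \ref{L:line} hold for all large $V$. The numbers $\xi,\eta$ are as in section \ref{S:proofs}. Error terms may depend on $w_1,w_2$, but they are uniform in time. Each stage is provisionally cut off at $t_f$. We will see that each lasts $O(1/\eps)$, so the cutoff has no effect.

By Lemma \ref{L:line}, $n$ lies between positive constants, $\dot p=O(\eps)$, and $m=1+O(\eps)$. The definition of $m$ gives
\begin{equation} \label{E:slow}
\begin{gathered}
x=1-p+O(y+|m-1|),\qquad y=f+O(x+|m-1|),\\
\dot p=\eps p\big(1-p/p_0+O(y+|m-1|)\big).
\end{gathered}
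\end{equation}
We use two consequences of \eqref{E:rep} repeatedly.
\begin{itemize}
\item[(A)] \emph{The clock $\tau_1$ gains only $o(1)$ while $z\ge-\Lambda$, and $\tau_2$ gains only $o(1)$ while $z\le\Lambda$.} Indeed, $x=O(X)$ and $y=O(Y)$, so $\max(X,Y)$ is bounded below. If $z\ge-\Lambda$, then $X\ge\eps^2\max(X,Y)$. So $\tau_1$ gains at most $O(t_f/(V\eps^2))=o(1)$ at such times. The argument for $\tau_2$ is the same.
\item[(B)] \emph{If $z\ge\Lambda$ and $w_1[\tau_1]$ is bounded away from zero, then $y=O(\eps^2)$.} Indeed, $X=O(1)$ and $Y\le\eps^2X$. In the same way, $x=O(\eps^2)$ if $z\le-\Lambda$ and $w_2[\tau_2]$ is bounded away from zero.
\end{itemize}
We also use Laplace's formula. For $\Phi=F$ or $G$, and $g$ positive and continuous,
\begin{equation} \label{E:Laplace}
\int g(q)\,e^{-\Phi(q)/\eps}\,dq\sim g(c)\sqrt{2\pi\eps/\Phi''(c)},
\end{equation}
provided the endpoints converge to points of the domain on either side of $c$. Here $F''(c)=1/(\alpha c^2)$ and $G''(c)=1/(c\,y_C)$.

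\subsection{Initial Stage}

\begin{lemma} \label{L:initial}
On $[0,\Ts]$ we have $u=u_W+O(\eps^2)$ and $X=x_0+o(1)$. Moreover $\Ts=O(1/\eps)$ and $\tau_2(\Ts)\to\Tfail$.
\end{lemma}

\begin{proof}
By (A), $w_1[\tau_1]=1+o(1)$, and then $y=O(\eps^2)$ by (B). Let $\gamma$ be the supremum of $y+|m-1|$ over the stage. By \eqref{E:slow}, $p$ moves toward $p_0$ whenever $|p-p_0|$ exceeds a fixed multiple of $\gamma$. So $p=p_0+O(\gamma)$ and $\dot p=O(\eps\gamma)$. Since $\gamma=O(\eps)$, we get $\dot p=O(\eps^2)$, and Lemma \ref{L:line} now improves the bound to $\gamma=O(\eps^2)$. This proves the first claim.

Let $r=p_0-c=f-x_0$. We have $\dot z=-r+O(\eps^2)$, so $\Ts\sim(\log V)/r$. Also $\dot Y/Y=r+O(\eps^2)$, so $VY=e^{rt+o(1)}$. Therefore
\[
\tau_2(\Ts)\to\int_0^\infty(k^*+x_0)e^{-rt}\,dt=\Tfail. \qedhere
\]
\end{proof}

\subsection{Stages I and III}

Let $h(p)=(1-p/p_0)/(\alpha p)$. Then $F'=hG'$, $h(p_0)=0$ and $h(p_1)=H$.

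\begin{lemma} \label{L:cross}
Let $p_*=p_0$ for Stage I and $p_*=p_1$ for Stage III. Suppose that $p=p_*+O(\eps\Lambda)$ when the stage begins. Then this holds throughout the stage, $\dot z$ does not vanish, the stage lasts $O(\Lambda)$, and
\[
F(p)/\eps-\log X-h(p_*)\log Y
\]
changes by $o(1)$.
\end{lemma}

\begin{proof}
We have $\dot z=c-p$, $\dot p=O(\eps)$ and $p_1<c<p_0$. So $z$ crosses $[-\Lambda,\Lambda]$ at a speed bounded below, which gives all but the last claim. For that we use the identity
\begin{equation} \label{E:key}
\frac1\eps\frac{d}{dt}F(p)=\frac{\dot X}{X}+h(p)\frac{\dot Y}{Y}+\frac{f(1-p)}{\alpha p}(m-1).
\end{equation}
To check it, substitute $\dot X/X=c-p+\dot Y/Y$ and $1+h=(1-p)/(\alpha p)$, and note that $(1-p)\big(f-n+f(m-1)\big)=(p-c)x$. Both sides then equal $c-p+(p-c)x/(\alpha p)$.

By \eqref{E:key}, the quantity in the lemma has derivative $O(|p-p_*|+|m-1|)=O(\eps\Lambda)$. It therefore changes by $O(\eps\Lambda^2)=o(1)$.
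\end{proof}

In particular, $z\le-\Lambda$ in Stage II and $z\ge\Lambda$ in Stage IV.

\subsection{Stage II}

\begin{lemma} \label{L:II}
Suppose that $\xi>0$. Then Stage II lasts $O(1/\eps)$. During it $y=f+O(\eps)$, $Y=f/\xi+o(1)$, and
\begin{equation} \label{E:X}
\log\frac{X}{x_0}=\frac{F(p)-\phi}{\eps}+o(1).
\end{equation}
Moreover $p(T_{II})=p_1+O(\eps\Lambda)$ and $\tau_1(T_{II})\to\Twild$.
\end{lemma}

\begin{proof}
By (A), $w_2[\tau_2]=\xi+o(1)$. So $x=O(\eps^2)$ by (B), and \eqref{E:slow} gives the claims about $y$ and $Y$. Equation \eqref{E:X} holds at $\Ts$ by Lemma \ref{L:initial}, and hence at $T_I$ by Lemma \ref{L:cross}.

Follow the stage for as long as $p\ge p_1/2$. Then $\dot p=-\eps\alpha p^2(1+O(\eps^2))$, so this takes time $O(1/\eps)$, and
\[
\frac1\eps\frac{d}{dt}F(p)=c-p+O(\eps^2)=\dot z+O(\eps^2).
\]
Since $z=\log X-\log(f/\xi)+o(1)$, equation \eqref{E:X} persists. It gives $F(p)=\phi+\eps z+O(\eps)$. As $z<0$ and $F(p_1/2)>\phi$, the stage ends before $p$ reaches $p_1/2$. At its end $z=-\Lambda$ and $\dot z\ge0$, so $F(p)=\phi+O(\eps\Lambda)$ and $p\le c$. Thus $p(T_{II})=p_1+O(\eps\Lambda)$.

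By (A), $\tau_1(T_I)=o(1)$. Insert \eqref{E:X} into \eqref{E:clocks} and take $p$ as the variable of integration:
\[
\tau_1(T_{II})-\tau_1(T_I)\sim\frac{e^{\phi/\eps}}{V\eps}
\int_{p(T_{II})}^{p(T_I)}\frac{k+f+q}{x_0\,\alpha q^2}\,e^{-F(q)/\eps}\,dq .
\]
By \eqref{E:Laplace}, this tends to $\Twild$.
\end{proof}

\subsection{Stage IV}

\begin{lemma} \label{L:IV}
Suppose that $\xi,\eta>0$. Then Stage IV lasts $O(1/\eps)$. During it $x=1-p+O(\eps)$, $X=(1-p)/\eta+o(1)$, and
\begin{equation} \label{E:Y}
\log\frac{\xi Y}{f}=\frac{G(p)-\psi}{\eps}-\frac1H\log\frac{1-p_1}{x_0\eta}-J(p)+o(1).
\end{equation}
Moreover $p(T_{IV})\to p_2$ and $\tau_2(T_{IV})\to\Tfail+\xi\,\Tmut$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:II}, Lemma \ref{L:cross} applies to Stage III. By (A), $w_1[\tau_1]=\eta+o(1)$ in Stage IV. So $y=O(\eps^2)$ by (B), and \eqref{E:slow} gives the claims about $x$ and $X$. The relation
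\[
\frac{F(p)-\phi}{\eps}-\log\frac X{x_0}-H\log\frac{\xi Y}f=o(1)
\]
holds at $T_{II}$ by Lemma \ref{L:II}, and hence at $T_{III}$ by Lemma \ref{L:cross}. At that time $p=p_1+O(\eps\Lambda)$, so $F(p)-\phi=H(G(p)-\psi)+O(\eps^2\Lambda^2)$ and $J(p)=o(1)$. This proves \eqref{E:Y} at $T_{III}$.

Fix $p_3\in(p_2,p_0)$ and follow the stage for as long as $p\le p_3$. By \eqref{E:slow}, $\dot p=\eps p(1-p/p_0)(1+O(\eps))$. So $p$ increases, and this takes time $O(1/\eps)$. From $x-\alpha p=1-p/p_0-\dot X/X-y$ we get
\[
\frac1\eps\frac{d}{dt}G(p)=p-c-pG'(p)\Big(\frac{\dot X}{X}+y\Big)
=\frac{\dot Y}{Y}-j(p)\frac{\dot X}{X}+O(\eps^2),
\]
where $j(p)=1+pG'(p)=(f-\alpha p)/(1-p/p_0)$. The function $\log(\eta X)-\log(1-p)$ is uniformly $o(1)$, and $j(p)$ has total variation $O(1)$ because $p$ is monotone. So integration by parts gives
\[
\int_{T_{III}}^t j(p)\,d\log X=\int_{T_{III}}^t j(p)\,d\log(1-p)+o(1)=-J(p(t))+o(1).
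\]
Hence \eqref{E:Y} persists. It gives $G(p)=\psi-\eps z+O(\eps)$. As $z>0$ and $G(p_3)>\psi$, the stage ends before $p$ reaches $p_3$. At its end $z=\Lambda$ and $\dot z\le0$, so $G(p)\to\psi$ and $p\ge c$. Thus $p(T_{IV})\to p_2$.

By (A), $\tau_2(T_{III})\to\Tfail$. Inserting \eqref{E:Y} into \eqref{E:clocks} shows that $\tau_2(T_{IV})-\tau_2(T_{III})$ is asymptotic to
\[
\frac{e^{\psi/\eps}}{V\eps}\,\frac{\xi}{f}\Big(\frac{1-p_1}{x_0\eta}\Big)^{1/H}
\int_{p(T_{III})}^{p(T_{IV})}\frac{(k^*+1-q)\,e^{J(q)}}{q(1-q/p_0)}\,e^{-G(q)/\eps}\,dq .
\]
By \eqref{E:Laplace}, this tends to $\xi\,\Tmut$.
\end{proof}

\section{The Stochastic System} \label{S:stoch}

In this section all constants are deterministic and independent of $V$.

\subsection{The Clocks}

We use two standard theorems. Knight's theorem \cite[Theorem 3.4.13]{KS} concerns continuous local martingales $N_1,N_2$ that start at $0$ and satisfy $\langle N_1,N_2\rangle=0$ and $\langle N_i\rangle_\infty=\infty$. It says that they become independent Brownian motions when each is time-changed by the inverse of its own quadratic variation. The Yamada--Watanabe theorem \cite[Proposition 5.2.13 and Corollary 5.3.23]{KS} shows that every solution of \eqref{E:Feller} is the same measurable function of its driving Brownian motion.

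\begin{lemma} \label{L:rep}
For each $V$ there are independent copies $w_1,w_2$ of $w$ for which \eqref{E:rep} holds.
\end{lemma}

\begin{proof}
Put $M_1=x/X$ and $M_2=y/Y$. By the product rule, $M_i(0)=1$ and
\[
dM_i=\sqrt{M_i}\,dN_i,\qquad N_i(t)=\int_0^t\sqrt{\dot\tau_i}\,dB_i .
\]
After time $t_f$, redefine $\dot\tau_i=1$ and continue $M_i$ by this equation. Then $\langle N_i\rangle=\tau_i$ increases strictly to infinity, and $\langle N_1,N_2\rangle=0$. So the processes $N_i\circ\tau_i^{-1}$ are independent Brownian motions. The processes $w_i=M_i\circ\tau_i^{-1}$ solve \eqref{E:Feller} with these Brownian motions, and are therefore independent copies of $w$.
\end{proof}

\subsection{The Weighted Population}

Suppose that $dZ=(g-\lambda Z)\,dt+dR$, where $\lambda(t)\ge\lambda_0>0$ and $R$ is continuous with $R(0)=0$. Then
\begin{equation} \label{E:relax}
Z(t)\le e^{-\lambda_0t}|Z(0)|+\lambda_0^{-1}\sup_{s\le t}g^+(s)+2\sup_{s\le t}|R(s)|.
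\end{equation}
To see this, solve $\frac{d}{dt}(Z-R)=-\lambda(Z-R)+g-\lambda R$ by variation of constants, and use $\int_0^t\lambda(s)\exp(-\int_s^t\lambda)\,ds\le1$.

\begin{lemma} \label{L:line}
There is a constant $C_0$ such that, with probability tending to one, for all $t\le t_f$,
\[
p\le\frac2{2+\alpha},\qquad \frac1{C_0}<n<C_0,\qquad
|m(t)-1|\le C_0\sup_{s\le t}|\dot p(s)|+\eps^2 .
\]
\end{lemma}

\begin{proof}
Stop at the first time $\sigma$ at which $m\notin(\frac12,2)$, or $p=3/(3+\alpha)$, or $t=t_f$. Up to $\sigma$ we have $x\le2(1-p)$, so $p$ decreases whenever it exceeds $2/(2+\alpha)$. This gives the bound on $p$, and the bounds on $n$ follow from those on $m$. It\^o's formula gives
\[
d(m-1)=\Big(\frac{x\dot p}{(1-p)^2}-n(m-1)\Big)dt+dR,
\]
where $R$ is a martingale with $\langle R\rangle_\sigma=O(t_f/V)$. By Doob's inequality, $\sup_{t\le\sigma}|R|\le V^{-1/3}$ with probability tending to one. Also $m(0)-1=1/(fV)$. So \eqref{E:relax}, applied to $\pm(m-1)$, gives the last bound up to $\sigma$. Since $\dot p=O(\eps)$, that bound forces $\sigma=t_f$ for large $V$.
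\end{proof}

\subsection{After the First Cycle}

\begin{lemma} \label{L:lyap}
Let $L$ be given by \eqref{E:L}, fix $0<b<\beta\min(x_C,y_C)$, and let $T$ be a stopping time, which may depend on $V$. Then for every $\delta>0$,
\[
P\big(T\le t_f/2,\ \eps L(T)\le b,\ \|u(t_f)-u_C\|_\infty\ge\delta\big)\to0 .
\]
\end{lemma}

\begin{proof}
Work on the event $\{T\le t_f/2,\ \eps L(T)\le b\}$, and set
\[
\zeta=\log\frac{x/x_C}{y/y_C},\qquad S=\zeta\log\frac pc,\qquad \Delta=(n-f)^2+\alpha(p-c)^2 .
\]
Fix $b'$ with $b<b'<\beta\min(x_C,y_C)$. Let $\sigma$ be the first time from $T$ on at which $\eps L=b'$, or $n\notin(1/C_0,C_0)$, or $t=t_f$. On $[T,\sigma]$ each of the three terms of $L$ is at most $b'/\eps$. Hence $p$ stays in a compact subset of $(0,\infty)$, $\zeta=O(1/\eps)$, and $x,y\ge V^{a-1}$ for some $a>0$, by the choice of $b'$.

Let $\mathcal D$ denote differentiation along the drift of \eqref{E:SDE}. It\^o's formula gives $dL=\mathcal DL\,dt+dR_L$ and $dS=\mathcal DS\,dt+dR_S$, with remainders that vanish at $T$. Their drifts and quadratic variations accumulate at rate
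\[
O\Big(\frac1{Vx}+\frac1{Vy}\Big)=O(V^{-a}).
\]
By Doob's inequality, both remainders tend to zero in probability, uniformly on $[T,\sigma]$. Since $x_C+y_C=f$,
\[
\mathcal DL=(x-x_C)(1-n-p)+(y-y_C)(f-n)+(p-c)(x-\alpha p)=-\Delta .
\]
So with probability tending to one $\eps L$ does not reach $b'$, and then $\sigma=t_f$ by Lemma \ref{L:line}.

It remains to obtain a rate of decay. Substituting $x/n=x_Ce^\zeta/(x_Ce^\zeta+y_C)$ gives
\[
L=\ell_f(n)+U(\zeta)+\frac1\eps\,\ell_c(p),\qquad
U(\zeta)=f\log\frac{x_Ce^\zeta+y_C}{f}-x_C\zeta .
\]
We have $U(0)=U'(0)=0$ and $U''>0$. So $\zeta U'\ge U$, and $U$ is at least a constant times $\min(\zeta^2,|\zeta|)$. On $[T,\sigma]$ it follows that
\[
\eps\zeta^2=O(U),\qquad \eps L=\eps U+O(\Delta),\qquad
|S|\le\eps\zeta^2+\frac1\eps\log^2\frac pc=O(L).
\]
Moreover $U'(\zeta)=fx/n-x_C$, so $x-\alpha p=U'(\zeta)+O(\sqrt\Delta)$. Therefore
\begin{align*}
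\mathcal DS&=(c-p)\log\frac pc+\eps\zeta(x-\alpha p)\\
&\ge\eps U-O(\Delta)-O\big(\sqrt{\eps U\Delta}\big)\ \ge\ \tfrac12\eps U-O(\Delta).
\end{align*}
We can thus choose $C$ with $|S|\le CL$ and $\mathcal DS\ge\frac12\eps L-C\Delta$. The function $W=L-S/(2C)$ then satisfies
\[
\tfrac12L\le W\le\tfrac32L,\qquad
\mathcal DW\le-\frac{\eps L}{4C}\le-\frac{\eps W}{6C}.
\]
Apply \eqref{E:relax} to $W$ from time $T$. When $\sigma=t_f$, we get
\[
W(t_f)\le\frac{3b}{2\eps}\exp\Big[-\frac{t_*}{12C\eps}\Big]
+2\sup_{[T,\sigma]}\Big|R_L-\frac{R_S}{2C}\Big| .
\]
So $L(t_f)\to0$ in probability, and hence $u(t_f)\to u_C$ in probability, on the event considered.
\end{proof}

\section*{Appendix}

We check that \eqref{E:phipsi} agrees with the definitions in \cite{L}. Integrating \eqref{E:FG} gives
\[
F(p)=\frac1\alpha\Big(\log\frac pc+\frac cp-1\Big),\qquad
G(p)=c\log\frac cp+(p_0-c)\log\frac{p_0-c}{p_0-p}.
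\]
The definition of $H$ says that $1/p_1=1+\alpha(1+H)$. So the equation $F(p_1)=F(p_0)$ becomes $cH=\frac1\alpha\log(1+\frac{\alpha}{1+\alpha}H)$ with $H>0$, which is the equation for $H$ in \cite{L}. Using $1-p_1/p_0=\alpha Hp_1$, we find
\[
\phi=\frac1\alpha\Big(\log\frac1{(1+\alpha)c}-y_C\Big),\qquad
\psi=c\log\frac{c\alpha H}{y_C}-\frac1{1+\alpha}\log\frac{\alpha H}{(1+\alpha(1+H))\,y_C}.
\]
These are the formulas for $\phi_{\lim}$ and $\psi_{\lim}$.

\end{document}
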